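# A short proof that transitive interval maps have dense syndetically scrambled sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moothathu and Oprocha proved that every transitive interval map has a dense Mycielski syndetically ε-scrambled set. We give a short elementary proof of a stronger statement: the set can be chosen invariant and containing any prescribed fixed point. The main step is to pull points back by always choosing the preimage nearest to one reference point. The criterion we use also gives their theorems on mixing shifts of finite type, synchronizing shifts and topologically Anosov maps, and extends them to all nontrivial factors of mixing coded shifts.

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. A set $S\subset X$ is *syndetically $\varepsilon$-scrambled* if, for all distinct $u,v\in S$,

- the set $\{n: d(f^nu,f^nv)<\delta\}$ is syndetic (has bounded gaps) for every $\delta>0$, and
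- $\limsup_n d(f^nu,f^nv)\ge\varepsilon$.

A set with this property for some power $f^k$ also has it for $f$. A *Mycielski set* is a countable union of Cantor sets. We call $S$ *$f$-invariant* if $f(S)\subset S$.

### Known results

The main existence theorems of Moothathu and Oprocha [MO] give a dense Mycielski syndetically $\varepsilon$-scrambled set $S$, for some $\varepsilon>0$, in the following systems.

**(I) Transitive maps of $[0,1]$** (Corollary 7.8). If $f$ is mixing, $S$ can be chosen $f^{2^n}$-invariant for some $n$ (Theorem 7.1). If $f$ is mixing and $f(0)=0$, it can be chosen to contain $0$ (Theorem 7.7).

**(II) Infinite mixing shifts of finite type, synchronizing shifts and their countable-to-one factors, and topologically Anosov maps** (Theorems 4.1, 4.6, 4.9, 4.10 and Corollary 4.18). Here all systems are assumed mixing, and $S$ is invariant under some power of the map. For shifts of finite type, $S$ can contain any given point of period $k$ and be $\sigma^k$-invariant.

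They also treat mixing coded shifts, without invariance, under the extra hypothesis of approximation from inside by mixing shifts of finite type (Proposition 4.13). That hypothesis can fail [AD, EKO].

Without the syndetic requirement, dense invariant $\varepsilon$-scrambled sets are known for transitive interval maps [D], and for all transitive systems that have a fixed point and are not uniformly rigid [FHLO]. Li and Tu [LT] strengthened "syndetic" to "Banach density one" for the full shift, among other systems.

### What is new

Call a fixed point $p$ of $f$ *scrambling* if, for some $\varepsilon>0$, it belongs to a dense, $f$-invariant, Mycielski, syndetically $\varepsilon$-scrambled set.

**Theorem A.** *Every fixed point of a transitive map $f\colon[0,1]\to[0,1]$ is scrambling.*

**Theorem B.** *Suppose $X$ has more than one point and $(X,f)$ is a factor of a mixing coded shift. Then some power of $f$ has a scrambling fixed point. This applies to every system in* (II). *For a mixing shift of finite type, every fixed point of $\sigma^k$ is scrambling for $\sigma^k$.*

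Every interval map has a fixed point, so Theorem A contains all of (I). It adds invariance under $f$ itself, including in the non-mixing case. Theorem B contains (II) and removes both the countable-to-one hypothesis and the approximation hypothesis. We do not treat the other topics of [MO], such as spacing shifts, substitutions and zero-entropy maps.

The main contribution is the simpler proof. The only earlier proof of (I) that I know is the original one, which has two separate parts.

- The mixing case uses positive entropy, an embedding of a full shift [M, Theorem 9], and a transfer lemma based on a perfect set theorem for equivalence relations. The embedding theorem was later shown to be false in general, and a version for transitive maps was proved in [LMO].
- The non-mixing case uses two constructions of chains of intervals, covering one another in both directions, and a second transfer lemma.

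Here one lemma on a convergent orbit and one estimate on nearest preimages supply all the interval dynamics. The only dynamical result quoted in the proof of Theorem A is the classical splitting of a transitive non-mixing map into two mixing halves. Theorem B uses no Markov partitions.

Some ideas are borrowed. Coding by sparse excursions from a fixed point, and selecting a Cantor set over the codes, appear in [M, MO]. Uniform covering by long intervals is familiar from Blokh's work on specification [Bl]. Coding by pseudo-orbits is due to Bowen [Bo].

## 2. A criterion

Fix a point $p=f(p)$, a nonempty closed set $H\not\ni p$, and a sequence $\rho(m)\to0$ indexed by $m\ge0$. Say that $x$ *follows* an infinite set $E\subset\mathbb N$ if

$$
f^nx\in H\quad(n\in E),\qquad d(f^nx,p)\le\rho(\operatorname{dist}(n,E))\quad(n\ge\min E).\tag{1}
$$

**Proposition 1.** *Suppose that for every nonempty open $U$ there is $N(U)\in\mathbb N$ such that each infinite set $E$ of perfect squares with $\min E\ge N(U)$ is followed by a point of $\overline U$. Then $p$ is scrambling.*

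We use a standard fact: *a continuous map between compact metric spaces with uncountable image is injective on some Cantor set.* Indeed, a compact set with uncountable image contains two arbitrarily small compact sets with disjoint uncountable images. To find them, take the preimages of disjoint closed balls about two condensation points of the image, and cover each by finitely many small compact pieces. Iterating this choice gives the Cantor set.

*Proof of Proposition 1.* Let $U_1,U_2,\dots$ be a base of nonempty open sets. Let $C_j\subset\{0,1\}^{\mathbb N}$ consist of the sequences beginning with $0^j1$. For $\alpha\in C_j$ put

$$
E_\alpha=\{[1\alpha_1\dots\alpha_m]^2: m\ge N(U_j)\},
$$

where the brackets denote the integer with the given binary digits. If $\alpha\ne\beta$, then $E_\alpha\cap E_\beta$ is finite.

At each time $n$, condition (1) for $E_\alpha$ is closed in $x$ and involves only finitely many digits of $\alpha$. So the set

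$$
\{(\alpha,x)\in C_j\times\overline{U_j}: x\text{ follows }E_\alpha\}
$$

is compact. By hypothesis it projects onto $C_j$. Choose a Cantor subset $\Gamma_j$ on which this projection is injective. Let $K_j\subset\overline{U_j}$ be the projection of $\Gamma_j$ to $X$, and put

$$
S=\{p\}\cup\bigcup_{i\ge0,\ j\ge1}f^i(K_j).
$$

This set is dense and invariant.

*Proximality.* By (1), for every $u\in S$ and $\delta>0$,

$$
\{n:d(f^nu,p)\ge\delta\}\ \text{ lies within a bounded distance of the squares.}\tag{2}
$$

By the triangle inequality, the same holds for $\{n:d(f^nu,f^nv)\ge\delta\}$ whenever $u,v\in S$. The complement of such a set is syndetic.

*Separation of different orbits.* Let $c=d(p,H)>0$ and $(\alpha,x)\in\bigcup_j\Gamma_j$. Let $y=p$, or let $(\beta,y)$ be another element of $\bigcup_j\Gamma_j$. In the second case $\beta\neq\alpha$, so large elements of $E_\alpha$ lie outside $E_\beta$. The gaps between squares tend to infinity. Hence in both cases, for every $r\in\mathbb Z$,

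$$
f^tx\in H\quad\text{and}\quad f^{t+r}y\to p\qquad\text{as }t\to\infty\text{ in }E_\alpha.\tag{3}
$$

Thus $\limsup_n d(f^{n+i}x,f^{n+i'}y)\ge c$ for all $i,i'\ge0$.

*Separation within an orbit.* Choose $R\ge1$ with $\rho(m)\le c/2$ for all $m\ge R$, and let $r\ge1$. For large $t\in E_\alpha$ we have $\operatorname{dist}(t+Rr,E_\alpha)=Rr$. So (1) gives $d(f^tx,f^{t+Rr}x)\ge c/2$. Splitting this time interval into $R$ steps of length $r$, we get

$$
\limsup_n d(f^nx,f^{n+r}x)\ge c/(2R).
$$

Therefore $S$ is syndetically $\varepsilon$-scrambled with $\varepsilon=c/(2R)$.

*Cantor sets.* By the separation of different orbits, $(\alpha,x)\mapsto f^ix$ is injective on $\Gamma_j$ and omits $p$. So each $f^i(K_j)$ is a Cantor set not containing $p$. Finally, $p$ together with a sequence of disjoint sets $K_j$ converging to $p$ is a Cantor subset of $S$. Hence $S$ is Mycielski. ∎

The syndetic sets obtained from (2) even have Banach density one.

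## 3. Proof of Theorem A

Assume first that $f$ is mixing, and let $f(p)=p$. Then $f$ is onto. Since images of intervals are intervals, mixing gives:

**(M)** If $I$ is a nondegenerate interval and $J\subset(0,1)$ is compact, then $f^m(I)\supset J$ for all large $m$.

**Lemma 2.** *There is $z\in(0,1)$ with $f^nz\to p$.*

*Proof.* If $0<p<1$, take $z=p$. Otherwise assume by symmetry that $p=0$. It suffices to find $z\in(0,1]$, because if $z=1$ works, then any preimage of $1$ lies in $(0,1)$ and works too. We may therefore assume that $f>0$ on $(0,1]$.

Put $a_0=1/2$ and $a_{n+1}=\min f([a_n,1])$. By (M), no interval $[a,1]$ with $0<a<1$ is invariant. Hence $0<a_{n+1}<a_n$. Also $a_n\to0$, since $[\lim a_n,1]$ is invariant.

On $[a_n,1]$ we have $f\ge a_{n+1}>a_{n+2}$. So the value $a_{n+2}$ is attained on $I_n=[a_{n+1},a_n]$, while $f(a_n)\ge a_{n+1}$. Thus $f(I_n)\supset I_{n+1}$. By compactness, some $z$ satisfies $f^nz\in I_n$ for all $n\geq 0$. ∎

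**Nearest preimages.** Fix a nondegenerate closed interval $H\subset(0,1)\setminus\{p\}$. By (M), we can replace $z$ by a preimage under an iterate and assume $z\in H$. Put

$$
\eta(m)=\sup\{|I|: I\subset[0,1]\text{ is an interval and }f^m(I)\not\supset H\}.
$$

Every interval of length at least $2/q$ contains one of the $q$ intervals $(\frac{i-1}q,\frac iq)$. Applying (M) to these shows that $\eta(m)\to0$.

Suppose $f^\ell(H)\supset H$ and $y\in H$. Let $x$ be a point of $H\cap f^{-\ell}(y)$ **nearest to $z$**. The open interval $I$ between $x$ and $z$ then satisfies $y\notin f^\ell(I)=f^{\ell-n}(f^nI)$. Hence

$$
|f^nx-f^nz|\le|f^nI|\le\eta(\ell-n)\qquad(0\le n\le\ell).
$$

(If $x=z$, this is trivial.) Setting $\rho(m)=\sup_{i\ge m}|f^iz-p|+\sup_{i\ge m}\eta(i)$, we have $\rho(m)\to0$ and

$$
|f^nx-p|\le\rho(\min(n,\ell-n))\qquad(0\le n\le\ell).\tag{4}
$$

**Checking the criterion.** Let $U$ be nonempty and open, and let $E=\{t_0<t_1<\cdots\}$ be a set of squares. All gaps of $E$ exceed $\sqrt{t_0}$. So if $t_0$ is large enough, depending only on $U$, then (M) gives

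$$
f^{t_0}(U)\supset H,\qquad f^{t_{i+1}-t_i}(H)\supset H\quad(i\ge0).
$$

Start with any point of $H$ at time $t_m$. Pull it back to the times $t_{m-1},\dots,t_0$, each time taking a preimage in $H$ nearest to $z$. Then pull it back to a point $x_m\in U$ at time $0$. By (4), $x_m$ satisfies (1) for all $n\le t_m$. Any limit point of $(x_m)$ lies in $\overline U$ and follows $E$. Proposition 1 now proves Theorem A for mixing maps.

**Non-mixing maps.** We use the following classical fact ([Bl, Lemma 8.3]; see also [R, Chapter 2]). If $f$ is transitive but not mixing, there is a fixed point $p\in(0,1)$ such that $f([0,p])=[p,1]$, $f([p,1])=[0,p]$, and $f^2$ is mixing on each half. In particular, $p$ is the only fixed point.

Let $S_0\ni p$ and $\varepsilon$ be given by the construction above for $f^2|_{[0,p]}$, and put $S=S_0\cup f(S_0)$. This set is dense and $f$-invariant. It is Mycielski because $f$ is injective on the scrambled set $S_0$. Property (2) for $f^2$ passes from $S_0$ to $f(S_0)$ by continuity at $p$, so all pairs in $S$ satisfy the syndetic condition.

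Distinct points of $S_0$ satisfy $\limsup_n|f^nu-f^nv|\ge\varepsilon$, and hence so do distinct points of $f(S_0)$. In the remaining case, $u\in S_0\setminus\{p\}$ and $v\in f(S_0)$. Their orbits stay on opposite sides of $p$, so

$$
\limsup_n|f^nu-f^nv|\ge\limsup_n|f^nu-p|\ge\varepsilon.
$$

This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

A *coded shift* $Z$ is the closure of the set of all bi-infinite concatenations of words from a set $W$ of nonempty words over a finite alphabet. We may assume that $W$ is closed under concatenation. Then every word of $Z$ occurs inside a word of $W$. A one-sided mixing shift is a factor of the two-sided mixing shift with the same language, and its periodic points lift with the same period. So it suffices to consider two-sided $Z$.

Let $Z$ be mixing and let $\pi\colon(Z,\sigma)\to(X,f)$ be a factor map. Let $b\in Z$ be any bi-infinite concatenation of copies of a single word $w\in W$. Put $k=|w|$ and $p=\pi(b)$, and let $H\not\ni p$ be any closed set with nonempty interior. We check Proposition 1 for $f^k$.

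**Patches.** Call the starting positions of the copies of $w$ *cuts*. They form a residue class modulo $k$. A *patch* is a word of $W$, of length divisible by $k$, placed so that it starts at a cut. Overwriting $b$ with disjoint patches gives a point of $Z$.

*For every nonempty open $V\subset X$ there is a patch such that all points of $Z$ carrying it lie in $\pi^{-1}(V)$.* Indeed, $\pi^{-1}(V)$ contains a nonempty cylinder, given by a word $u$ at a position $i$. By mixing, some word of $Z$, and hence some $v\in W$, contains $u$ at positions of every residue modulo $k$. So $v^k$ can be placed at a cut with one occurrence of $u$ at position $i$.

Choose such a patch $P$ for the interior of $H$, and suppose it lies within the coordinates $[-s,s]$. Given a nonempty open $U$, choose such a patch $Q$ for $U$. If $E$ is a set of squares with $\min E$ large enough, then $Q$ and the translates $P+kt$ for $t\in E$ are disjoint, with $Q$ leftmost. Overwrite $b$ with all of them to obtain $y\in Z$.

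Then $\pi(y)\in U$, and $f^{kt}\pi(y)\in H$ for $t\in E$. For $n\ge\min E$, the sequences $\sigma^{kn}y$ and $b$ agree at every coordinate $i$ with

$$
|i|<k\operatorname{dist}(n,E)-s.
$$

Continuity of $\pi$ at $b$ gives (1) for $f^k$, with $\rho$ independent of $U$ and $E$. So $p$ is scrambling for $f^k$.

It remains to see that the systems in (II) are covered.

**Shifts of finite type.** After a conjugacy, $Z$ is the edge shift of a strongly connected graph. Given $b=\sigma^kb$, let $W$ be the set of closed paths based at the initial vertex of the edge $b_0$, and let $w=b_0\dots b_{k-1}$. The argument above shows that $b$ is scrambling for $\sigma^k$.

**Synchronizing shifts.** A transitive shift with a synchronizing word $v$ is coded by $\{uv: vuv\text{ is a word of the shift}\}$; see [BH].

**Topologically Anosov maps.** These are the continuous surjections that have the shadowing property and are c-expansive. The latter means that, for some $\theta>0$, any two full orbits $(x_n)_{n\in\mathbb Z}$ and $(y_n)_{n\in\mathbb Z}$ with $\sup_nd(x_n,y_n)\le\theta$ coincide.

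Choose $\delta>0$ so that $\delta$-pseudo-orbits are $\theta/2$-traced. Choose $0<\gamma\le\theta/2$ so small that $x\in B(a,\gamma)$ and $f(x)\in B(a',\gamma)$ imply $d(fa,a')<\delta$. Cover $X$ by balls $B(a,\gamma)$ with $a$ in a finite set $A$, and consider the shift of finite type

$$
Z=\{(a_n)\in A^{\mathbb Z}: d(fa_n,a_{n+1})<\delta\text{ for all }n\}.
$$

If $f$ is mixing, any two of the balls are joined by orbit segments of every large length, so $Z$ is mixing.

By shadowing and compactness, each $(a_n)\in Z$ stays within $\theta/2$ of a full orbit $(x_n)$, which is unique by c-expansivity. The map $(a_n)\mapsto x_0$ intertwines $\sigma$ and $f$. It has closed graph, so it is continuous. It is onto because every point lies on a full orbit, and any itinerary of that orbit through the balls belongs to $Z$. Thus $(X,f)$ is a factor of $Z$. ∎

**The extra clause of [MO, Theorem 4.9].** That theorem also lets one prescribe distinct points $q,q'$ and $\delta>0$, and requires every ordered pair of distinct points of the scrambled set to visit $B(q,\delta)\times B(q',\delta)$ infinitely often. Our construction gives this throughout Theorem B.

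The points $p=\pi(b)$ used above are dense. Choose $p\in B(q',\delta/2)\setminus\{q\}$ and $H\subset B(q,\delta)$. Put $g=f^k$, and choose $R\geq1$ with $\rho(m)<\delta/2$ for all $m\ge R$. Then $\bigcup_{i,j}g^{Ri}(K_j)$ is a dense, Mycielski, $g^R$-invariant subset of $S$. Take distinct points $g^{Ri}x$ and $g^{Ri'}y$ in it, where $(\alpha,x),(\beta,y)\in\bigcup_j\Gamma_j$. For large $t\in E_\alpha$, the map $g^{t-Ri}$ sends the first point into $H$ and the second into $B(p,\delta/2)\subset B(q',\delta)$. This follows from (3) if $x\ne y$, and from (1) if $x=y$.
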